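\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\spb}{\mathrm{sp}_b}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathfrak N}
\newcommand{\M}{\mathfrak M}
\newcommand{\Ve}{\mathcal V^{\langle\varepsilon\rangle}}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Pp}{\mathcal P}
\newcommand{\G}{\mathrm G}
\newcommand{\Sy}{\mathrm S}
\title{\bfseries Basic superranks of metabelian varieties\\ via hook diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kuz'min and Shestakov showed that, in characteristic~$0$, the basic superranks of metabelian alternative algebras are $(1,1)$ and $(0,3)$, while those of metabelian Jordan and Malcev algebras are $(0,2)$ and $(1,1)$. They also realized every pair $(r,s)\ne(0,0)$ as a unique basic superrank and found nearly associative varieties of infinite basic superrank. We derive all these results, with the full descriptions of the corresponding lattices, from one criterion on Young diagrams. No basis of a free alternative, Jordan, or Malcev metabelian algebra is used. One inclusion in the Malcev lattice, stated to be strict, turns out to be an equality.
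\end{abstract}

\begin{quote}\small
{\bfseries Key words:} metabelian algebra, alternative algebra, Jordan algebra, Malcev algebra, Grassmann envelope, basic superrank, Young diagram.
\end{quote}

\section*{Introduction}

We work over an arbitrary field $F$ of characteristic~$0$. A variety has finite basic rank if it is generated by a finitely generated algebra. This fails for alternative and Malcev algebras, as I.~P.~Shestakov~\cite{Sh77} showed, and also for some varieties of associative algebras. However, by a theorem of A.~R.~Kemer~\cite{Kemer}, every associative variety is generated by the Grassmann envelope of a finitely generated superalgebra. M.~V.~Zaicev~\cite{Zaicev} found Lie varieties without this property.

A.~Kuz'min and I.~Shestakov~\cite{KS} called the minimal numbers of even and odd generators of such a superalgebra a basic superrank, and determined the basic superranks of several metabelian varieties. In the alternative, Jordan, and Malcev cases they evaluate an additive basis of the free algebra in auxiliary superalgebras. Further series of superalgebras then separate the subvarieties that correspond to different numbers of generators. Altogether twelve auxiliary algebras or series of algebras are constructed. We know of no other proof of their theorems.

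Here we give a shorter proof. A $\mathrm T$-ideal vanishes on the superalgebras with $r$ even and $s$ odd generators exactly when none of its Young diagrams fits into the first $r$ rows and $s$ columns. So it is usually enough to know which diagrams can occur, and a few identities of degree at most~$5$ tell us this. In particular, the generating pairs $(1,1)$, $(0,3)$ for alternative algebras and $(1,1)$ for Malcev algebras, and the varieties of prescribed superrank, need no auxiliary algebra at all. The rest of the three lattices is obtained from three superalgebras of dimension at most~$6$, built on one pattern, and two textbook algebras.

The tools have the following sources. Lemma~\ref{hook} is a form of the hook theorem of A.~Berele and A.~Regev~\cite{BR}. The passage from hooks to finitely generated superalgebras is Kemer's idea; see~\cite[Chap.~4]{GZ}. The free algebras in question were studied by A.~V.~Iltyakov~\cite{Il}, S.~V.~Pchelintsev~\cite{Pch81,Pch03}, and V.~S.~Drensky and T.~G.~Rashkova~\cite{DR}. We prove the facts about them that we need and claim no novelty for these facts. Our three superalgebras are variants of those in~\cite[\S\S2.3, 3.3, 4.2]{KS}, and the alternative one goes back to~\cite{Sh91}. The polynomial in Lemma~\ref{jsep}, the use of rectangular diagrams in Section~6, and the interleaved words in Section~7 also come from~\cite{KS}. No result of~\cite{KS} is used in the proofs.

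\section{Main definitions and results}

Let $\G=\G_0+\G_1$ be the unital Grassmann algebra on $e_0,e_1,\dots$. For a superalgebra $\A=\A_0+\A_1$, put $\G(\A)=\G_0\otimes\A_0+\G_1\otimes\A_1$. One calls $\A$ a \textit{$\V$-superalgebra} if $\G(\A)$ belongs to the variety~$\V$. A multilinear polynomial $f$ vanishes on $\G(\A)$ exactly when its \textit{superization} $\tilde f$, formed by the Koszul sign rule, vanishes on all homogeneous elements of~$\A$.

Let $\F_{r,s}$ be the free $\V$-superalgebra on $r$ even and $s$ odd generators. As in the proofs of~\cite{KS}, we compare superalgebras by their superidentities $\tilde f=0$. Accordingly, $\V_{r,s}$ denotes the variety generated by $\G(\F_{r,s})$. It contains $\G(\A)$ for each $\V$-superalgebra $\A$ with $r$ even and $s$ odd generators, so it increases with $r$, $s$, and~$\V$. The variety $\V_{r,0}$ is generated by the free $\V$-algebra of rank~$r$. The minimal pairs $(r,s)$ with $\V_{r,s}=\V$ are the \textit{basic superranks} of $\V$, and they form its \textit{basic spectrum} $\spb(\V)$. If there are none, the basic superrank is \textit{infinite}.

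The variety $\M$ of \textit{metabelian} algebras is defined by $(xy)(zt)=0$. Its alternative, Jordan, and Malcev subvarieties are $\mathrm{Alt}^{(2)}$, $\mathrm{Jord}^{(2)}$, and $\mathrm{Malc}^{(2)}$. The identity $x^3=0$ defines $\mathrm{NAlt}^{(2)}$ within $\mathrm{Alt}^{(2)}$.

The theorems below are numbered as in~\cite{KS}, and $\subset$ always means strict inclusion. In Theorems~\ref{TA}--\ref{TM}, the listed relations determine by monotonicity every sign in the lattice diagrams of~\cite{KS}.

\begin{theorem}\label{TN}
For $\N=\mathrm{NAlt}^{(2)}$, we have $\spb(\N)=\{(0,1)\}$ and $\N_{r,0}\subset\N_{r+1,0}$ for all $r\geqslant1$.
\end{theorem}

\begin{theorem}\label{TA}
If $\V=\mathrm{Alt}^{(2)}$, then
\[
\V_{0,1}=\V_{0,2}\subset\V_{0,3}=\V_{1,1}=\V,\qquad \V_{r,0}\subset\V_{r+1,0}\quad(r\geqslant1).
\]
Hence $\spb(\V)=\{(1,1),(0,3)\}$.
\end{theorem}

\begin{theorem}\label{TJ}
If $\V=\mathrm{Jord}^{(2)}$, then $\V_{0,2}=\V$ and
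\[
\V_{r,0}\subset\V_{r+1,0},\qquad \V_{r,0}\subset\V_{r,1},\qquad \V_{r-1,1}\subset\V_{r,1}\quad(r\geqslant1).
\]
Hence $\spb(\V)=\{(0,2)\}$.
\end{theorem}

\begin{theorem}\label{TM}
If $\V=\mathrm{Malc}^{(2)}$, then $\V_{1,1}=\V$ and
\[
\V_{1,0}\subset\V_{2,0}\subset\V_{3,0}\subset\cdots,\qquad
\V_{0,1}=\V_{0,2}\subset\V_{0,3}\subset\V_{0,4}\subset\cdots.
\]
Hence $\spb(\V)=\{(1,1)\}$.
\end{theorem}

The equality $\V_{0,1}=\V_{0,2}$ corrects~\cite[Theorem~4]{KS}, where this inclusion is shown as strict; see Remark~\ref{corr}. It is the only point at which our statements differ from those of~\cite{KS}.

\begin{theorem}\label{TAll}
If $\M_{r',s'}\subseteq\M_{r,s}$, then $r'\leqslant r$ and $s'\leqslant s$. Thus the varieties $\M_{r,s}$ are pairwise distinct, and $\M$ has infinite basic superrank.
\end{theorem}

\begin{corollary}\label{CAll}
$\spb(\M_{r,s})=\{(r,s)\}$ for every $(r,s)\ne(0,0)$.
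\end{corollary}

For $\varepsilon=\pm1$, put $\langle x,y\rangle=xy-\varepsilon yx$ and define $\Ve\subseteq\M$ by
\begin{equation}\label{eps}
(x,y,z)=\varepsilon(x,z,y),\qquad \langle\langle x,y\rangle,z\rangle=0,
\end{equation}
where $(x,y,z)=(xy)z-x(yz)$.

\begin{theorem}\label{TE}
Both varieties $\Ve$ have infinite basic superrank.
\end{theorem}

\subsection*{Common notations}

For the variety $\V$ under discussion, $\F$ is its free algebra of countable rank, $\Pp_n\subseteq\F$ is the $\Sy_n$-module of multilinear elements in $n$ fixed variables, and $I_{r,s}\subseteq\F$ is the $\mathrm T$-ideal of identities of $\V_{r,s}$. We write $wR_x=wx$ and $wL_x=xw$, and each $T_x$ stands for either operator. In a metabelian algebra, a monomial with two factors from the square of the algebra is zero. Hence the nonzero monomials of degree at least~$2$ have the form $(ab)T_{x_1}\dots T_{x_k}$. We call $a,b$ the \textit{head} and $x_1,\dots,x_k$ the \textit{tail} of such a monomial.

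\section{Hooks and auxiliary superalgebras}

\subsection{The hook criterion}

We use the following classical facts~\cite{JK}. The irreducible $\Sy_n$-modules $S^\mu$ correspond to the Young diagrams $\mu$ with $n$ boxes and are self-dual. By the \textit{Pieri rule}, inducing the outer product of $S^\mu$ and the trivial (sign) module of $\Sy_k$ to $\Sy_{n+k}$ gives the sum of all $S^\nu$ such that $\nu$ is $\mu$ with $k$ boxes added, no two in one column (row). By the \textit{branching rule}, $S^\mu$ occurs in the restriction of $S^\nu$ exactly when $\mu\subseteq\nu$.

The \textit{shapes} of a module are the diagrams of its irreducible constituents. The shapes of a $\mathrm T$-ideal $I$ are those of all the modules $I\cap\Pp_n$. The \textit{hook} $H(r,s)$ is the union of the first $r$ rows and the first $s$ columns.

An element of an $\Sy_n$-module has \textit{type} $(r,s)$ if the $n$ indices can be split into $r+s$ blocks, possibly empty, so that the element is symmetric in each of the first $r$ blocks and skew-symmetric in each of the others. By the Pieri rule, the modules induced from $r$ trivial and $s$ sign modules have, taken together, precisely the shapes lying in $H(r,s)$. In particular,
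\begin{equation}\label{type}
\text{an element of type $(r,s)$ generates a module with all shapes in $H(r,s)$.}
\end{equation}

\begin{lemma}\label{hook}
Let $\V$ be any variety.

{\upshape(a)} No shape of $I_{r,s}$ lies in $H(r,s)$.

{\upshape(b)} Let $\Sy_m$ permute $m$ of the variables of $f\in\Pp_n$, and suppose that $F\Sy_mf$ has no shape in $H(r,s)$. Then $\tilde f$ vanishes in $\F_{r,s}$ whenever these $m$ variables are replaced by free generators.
\end{lemma}

\begin{proof}
Let $W$ be the span of the generators of $\F_{r,s}$, and let $\Sy_n$ permute the factors of $W^{\otimes n}$ with Koszul signs. The multihomogeneous components of $W^{\otimes n}$ are the induced modules just described. By self-duality, $N\otimes_{\Sy_n}W^{\otimes n}\neq0$ if and only if the module $N$ has a shape in $H(r,s)$.

The map $f\otimes w_1\otimes\dots\otimes w_n\mapsto\tilde f(w_1,\dots,w_n)$ identifies $\Pp_n\otimes_{\Sy_n}W^{\otimes n}$ with the component of degree $n$ of $\F_{r,s}$. Indeed, for the variety of all algebras both sides consist of one copy of $W^{\otimes n}$ for each bracketing, and passing to $\V$ factors out the same multilinear identities on both sides. Since $I_{r,s}\cap\Pp_n$ is a direct summand of $\Pp_n$ on which this map is zero, (a) follows. In~(b), fix homogeneous values of the other variables. The evaluation then factors through $F\Sy_mf\otimes_{\Sy_m}W^{\otimes m}=0$.
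\end{proof}

\begin{lemma}\label{crit}
{\upshape(a)} A $\mathrm T$-ideal $I$ is contained in $I_{r,s}$ if and only if it has no shape in $H(r,s)$. If all shapes of $\F$ lie in $H(r,s)$, then $\V_{r,s}=\V$.

{\upshape(b)} Let $\A$ be a $\V$-superalgebra with $s$ odd generators. Suppose that every nonzero element of $\F$ of degree $s+1$ in one variable and linear in its other variables has a nonzero value in $\G(\A)$. Then $\V_{0,s}=\V$.

{\upshape(c)} If $\V$ is metabelian, then $I_{r,s}$ contains every irreducible submodule of $\Pp_n$ whose shape has at least two boxes outside $H(r,s)$.
\end{lemma}

\begin{proof}
(a) Since $I$ is closed under substitutions, a value of $\tilde f$, $f\in I$, on monomials is a value of some $\tilde g$, $g\in I$, on generators. So the first claim follows from Lemma~\ref{hook}. In the second, $I_{r,s}$ has no shapes at all and is zero.

(b) If $I_{0,s}\neq0$, it has a shape with at least $s+1$ boxes in the first row. By the branching rule, it contains a nonzero multilinear element symmetric in $s+1$ variables. Identifying these variables gives a nonzero element of $I_{0,s}$. It vanishes on $\G(\A)$, contrary to the hypothesis.

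(c) In a nonzero value on monomials of $\F_{r,s}$, some $n-1$ arguments must be generators. Restriction to $\Sy_{n-1}$ removes only one box, so Lemma~\ref{hook}(b) applies.
\end{proof}

\subsection{Three split null extensions}

Take a unital associative superalgebra $C$, an odd vector space $U$, and linear maps $u\mapsto\rho_u$, $u\mapsto\lambda_u$ from $U$ to $C_1$. Define a metabelian superalgebra $\A=U\oplus C$ by
\[
U\cdot U=C\cdot C=0,\qquad c\cdot u=c\rho_u,\qquad u\cdot c=(-1)^{|c|}c\lambda_u,
\]
where $|c|$ is the parity of $c$. The sign disappears in the Grassmann envelope: with $\rho_{g\otimes u}=g\otimes\rho_u$ and $\lambda_{g\otimes u}=g\otimes\lambda_u$, we have
\[
c\cdot p=c\rho_p,\qquad p\cdot c=c\lambda_p\qquad\bigl(c\in\G(C),\ p\in\G_1\otimes U\bigr).
\]
We need three cases. In the first two, $U=Fu$, $\rho=\rho_u$, and $\lambda=\lambda_u$.
\begin{itemize}
\item[$\A_{\rm A}$:] $C$ is the Clifford algebra with basis $1,\rho,\lambda,\rho\lambda$, where $\rho^2=\lambda^2=1$ and $\rho\lambda+\lambda\rho=-1$. Here $(\rho+\lambda)^2=1$ and $(\rho-\lambda)^2=3$.
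\item[$\A_{\rm M}$:] $C$ has basis $1,\rho$, where $\rho^2=1$, and $\lambda=-\rho$.
\item[$\A_{\rm J}$:] $U=Fu+Fv$, $C=M_2(F)$ with odd part $FE_{12}+FE_{21}$, and $\rho_u=\lambda_u=E_{12}$, $\rho_v=\lambda_v=E_{21}$.
\end{itemize}

By A.~A.~Sagle's theorem~\cite{Sagle}, an anticommutative algebra is Malcev if and only if $abcd+bcda+cdab+dabc=(ac)(bd)$, where products without parentheses are left-normed. For metabelian algebras this reads
\begin{equation}\label{sagle}
abcd+bcda+cdab+dabc=0.
\end{equation}

\begin{lemma}\label{aux}
The superalgebras $\A_{\rm A}$, $\A_{\rm M}$, $\A_{\rm J}$ are alternative, Malcev, and Jordan, and have one, one, and two odd generators, respectively.
\end{lemma}

\begin{proof}
Let $c,c'\in\G(C)$ and $p,q,t\in\G_1\otimes U$. A multilinear identity needs checking only when exactly one argument lies in $\G(C)$. In $\G(\A_{\rm A})$, for $p=g\otimes u$ and $q=h\otimes u$,
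\[
(c,p,q)=-(p,c,q)=(p,q,c)=c\,(gh\otimes1),
\]
so the associator is skew-symmetric. The algebra $\G(\A_{\rm M})$ is anticommutative, and~\eqref{sagle} becomes $c(\rho_p\rho_q\rho_t-\rho_t\rho_p\rho_q)=0$. This holds because $\rho_p\rho_q$ is central. The algebra $\G(\A_{\rm J})$ is commutative. For $x=c+p$, $y=c'+q$ we have $(x^2,y,x)=2c\rho_p\rho_q\rho_p=0$, since $\rho_p\rho_q\rho_p$ is off-diagonal with entries of the form $ghg$, where $g,h\in\G_1$.

In the first two cases, the odd element $u+(\rho-\lambda)^{-1}$ has square $1\in C$. In the third, $(u+E_{12})\cdot(v-E_{21})=1$. Multiplying $1$ repeatedly by these odd elements, we obtain a spanning set of $C$. So the subalgebra they generate contains $C$, and then also~$U$.
\end{proof}

\section{Alternative algebras}

Here $\V=\mathrm{Alt}^{(2)}$ and $\N=\mathrm{NAlt}^{(2)}$. We use Artin's theorem that two-generated alternative algebras are associative, and the Moufang identity $x(yz)x=(xy)(zx)$; see~\cite[Chap.~2]{ZSSS}. Together with the skew-symmetry of the associator, they give the following relations on $\F^2$:
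\begin{gather}
R_xR_x=L_xL_x=L_xR_x=R_xL_x=0,\label{a1}\\
L_yL_x=-R_xR_y,\qquad R_yL_x=L_xR_y+R_xR_y.\label{a2}
\end{gather}
By~\eqref{a1}, every monomial is skew-symmetric in its tail variables. By~\eqref{a2}, applied from right to left, all operators after the first can be made right multiplications.

\subsection{Shapes of the free algebra}

\begin{lemma}\label{anil}
For $r\geqslant2$, all products of $r+2$ elements vanish in $\V_{r,0}$. Moreover, $\V_{1,1}=\V_{0,3}=\V$.
\end{lemma}

\begin{proof}
A nonzero monomial of degree $r+2$ in $r$ letters would contain each letter once in its tail. Move the letters that also occur in the head to the front of the tail. The monomial now begins with a product of four factors in at most two letters. By Artin's theorem this product can be rebracketed as $(ab)(cd)=0$.

Thus $\Pp_n\subseteq I_{n-2,0}$ for $n\geqslant4$. By Lemma~\ref{hook}(a), each shape of $\Pp_n$ has at least $n-1$ rows, so it is $(1^n)$ or $(2,1^{n-2})$. These diagrams, and all diagrams with at most three boxes, lie in both $H(1,1)$ and $H(0,3)$. Apply Lemma~\ref{crit}(a).
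\end{proof}

\subsection{One and two odd generators}

\begin{lemma}\label{aodd}
$\N_{0,1}=\V_{0,1}=\V_{0,2}=\N\subset\V$.
\end{lemma}

\begin{proof}
The full linearization of $x^3$ is symmetric, so its superization vanishes on the generators of $\F_{0,2}$ by Lemma~\ref{hook}(b). It also vanishes when an argument lies in the square, because $(wx)x+(xw)x+x^2w=0$ for $w\in\F^2$ by~\eqref{a1}. Hence $\N_{0,1}\subseteq\V_{0,1}\subseteq\V_{0,2}\subseteq\N$, and $\A_{\rm A}$ is an $\N$-superalgebra. The algebra $tF[t]/(t^4)$ shows that $\N\ne\V$.

It remains to apply Lemma~\ref{crit}(b) to $\N$ and $\A_{\rm A}$. Let $f$ be an element of the free $\N$-algebra that is quadratic in $x$ and linear in $y_1,\dots,y_k$, where $k\geqslant1$. Each nonzero monomial of $f$ has $x$ in its head. After reordering the tail, it begins with $x^2y_i$, $y_ix^2$, or $xy_ix=-x^2y_i-y_ix^2$. Therefore
\[
f=x^2(\alpha R_{y_1}+\beta L_{y_1})R_{y_2}\dots R_{y_k},\qquad\alpha,\beta\in F.
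\]
At $x=1+e_0\otimes u$, $y_i=e_i\otimes u$, where $1$ is the unit of $\G(C)$, its value is
\begin{equation}\label{aval}
e_0e_1\cdots e_k\otimes(\rho+\lambda)(\alpha\rho+\beta\lambda)\rho^{k-1}.
\end{equation}
Since $\rho+\lambda$ and $\rho$ are invertible, this is zero only if $\alpha=\beta=0$. In particular $x^2$ has a nonzero value, which covers $k=0$.
\end{proof}

\subsection{Even generators}

By~\eqref{aval}, the monomial $x^2R_{y_1}\dots R_{y_r}$ in $r+1$ letters is not an identity of $\N_{r+1,0}$. For $r\geqslant2$ it is an identity of $\V_{r,0}$, by Lemma~\ref{anil}. Likewise, $x^2y-yx^2$ vanishes in the commutative variety $\V_{1,0}$ but not in $\N_{2,0}$. So $\N_{r+1,0}\nsubseteq\V_{r,0}$ for all $r\geqslant1$, and both chains $\N_{r,0}$ and $\V_{r,0}$ increase strictly. This completes the proofs of Theorems~\ref{TN} and~\ref{TA}.

\section{Jordan algebras}

Now let $\V=\mathrm{Jord}^{(2)}$. The Jordan identity, its linearization, and the substitution $z=w\in\F^2$ give in turn
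\begin{equation}\label{j}
x^2R_yR_x=0,\qquad 2(xz)R_yR_x=-x^2R_yR_z,\qquad wR_xR_yR_x=0.
\end{equation}
So a monomial is skew-symmetric in the odd places of its tail, and also in the even places. If its head is $xx$ and an even place contains $x$, it is zero.

For evaluations in $\G(\A_{\rm J})$, put $p_i=e_{2i}\otimes u+e_{2i+1}\otimes v$. Then
\[
\rho_{p_i}^2=e_{2i}e_{2i+1}\otimes(E_{11}-E_{22}).
\]

\subsection{Two odd generators}

\begin{lemma}\label{jcube}
A monomial containing $x$ at least three times is a multiple of a monomial $x^3R_{y_1}\dots R_{y_k}$ of the same multidegree.
\end{lemma}

\begin{proof}
If the monomial is nonzero, $x$ occupies at most one odd and at most one even place of the tail, so it occurs in the head. If the head is $xx$, the third $x$ is in an odd place and can be moved to the first. If the head is $xz$ with $z\ne x$, move the other two letters $x$ to the first two places and use $2(xz)R_xR_x=-x^3R_z$.
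\end{proof}

\begin{lemma}\label{jodd}
$\V_{0,2}=\V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{jcube}, an element cubic in $x$ and linear in $y_1,\dots,y_k$ has the form $f=x^3\sum_S\alpha_S\omega_S$. Here $\omega_S$ is one fixed product of $R_{y_1},\dots,R_{y_k}$ whose odd places carry the set of indices~$S$. Suppose that $\alpha_S\ne0$. Substitute $x=1+p_0$, so that $x^3=2\rho_{p_0}^2$. Put $y_i=e_{i+1}\otimes u$ for $i\in S$ and $y_i=e_{i+1}\otimes v$ otherwise. A product of matrices $E_{12},E_{21}$ has nonzero first row only if it is $E_{12}E_{21}E_{12}\cdots$. Hence $\omega_S$, and no other word, contributes to the first row of the value of $f$. This value is therefore nonzero, and Lemma~\ref{crit}(b) applies.
\end{proof}

\subsection{Strict inclusions}

\begin{lemma}\label{jsep}
For $r\geqslant1$, the polynomial $f_r=(ab)R_{x_1}^2\dots R_{x_r}^2$ is an identity of $\V_{r,0}$ and of $\V_{r-1,1}$, but not of $\V_{r+1,0}$ or of $\V_{r,1}$.
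\end{lemma}

\begin{proof}
A monomial of degree $2r+2$ in $r$ letters contains some letter $x$ three times, so we may assume that its head is $xx$. To be nonzero, it would need $r$ distinct letters other than $x$ in the even places of its tail. Hence $f_r\in I_{r,0}$.

Let $\Sy_{2r}$ permute the tail variables of the full linearization $g$ of $f_r$. Then $g$ has type $(r,0)$. It also lies in the module generated by a single monomial, which has type $(0,2)$. By~\eqref{type}, the only possible shape of $F\Sy_{2r}g$ is $(2^r)$, and this does not lie in $H(r-1,1)$. In a nonzero value of $\tilde g$ on monomials, all tail arguments are generators. So $f_r\in I_{r-1,1}$ by Lemma~\ref{hook}(b).

On the other hand, $f_r$ has the consequence $h=(x_1x_0)R_{x_1}^2\dots R_{x_r}^2$. At $x_1=1+p_1$ and $x_i=p_i$ for $i\ne1$, it takes the value $\rho_{p_0}\rho_{p_1}^2\cdots\rho_{p_r}^2\neq0$. Since $h$ is linear in $x_0$, its full linearization has both type $(r+1,0)$ and type $(r,1)$. By~\eqref{type} and Lemma~\ref{hook}(a), it lies in neither $I_{r+1,0}$ nor $I_{r,1}$.
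\end{proof}

Lemmas~\ref{jodd} and~\ref{jsep} give Theorem~\ref{TJ}.

\section{Malcev algebras}

Let $\V=\mathrm{Malc}^{(2)}$. We use~\eqref{sagle} in three ways: with $a=w\in\F^2$; with $c=a$, $d=b$; and summed over the cyclic permutations of $a,b,c$, when its last two terms cancel. This gives
\begin{gather}
wR_bR_cR_d=wR_dR_bR_c,\label{m1}\\
(ab)(R_aR_b-R_bR_a)=0,\label{m2}\\
\textstyle\sum_{\mathrm{cyc}(a,b,c)}(ab)(R_cR_d+R_dR_c)=0.\label{m3}
\end{gather}

\subsection{Shapes of the free algebra}

By~\eqref{m1}, even permutations of the tail do not change a monomial. Hence, for $k\geqslant2$, the polynomials
\[
f_k^\pm=(ab)(R_{x_1}R_{x_2}\pm R_{x_2}R_{x_1})R_{x_3}\dots R_{x_k}
\]
are respectively symmetric and skew-symmetric in $x_1,\dots,x_k$. Let $N_k^\pm$ be the $\Sy_{k+2}$-module generated by $f_k^\pm$. Clearly $\Pp_{k+2}=N_k^++N_k^-$.

\begin{lemma}\label{mshape}
The only possible shape of $N_k^+$ is $(k+1,1)$, and the only possible shapes of $N_k^-$ are $(2,1^k)$ and $(1^{k+2})$. Consequently, $\V_{1,1}=\V$.
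\end{lemma}

\begin{proof}
As $f_k^\pm$ is skew-symmetric in $a,b$, the Pieri rule allows just one more shape in each case: $(k,1,1)$ for $N_k^+$ and $(2,2,1^{k-2})$ for $N_k^-$.

The first would give a nonzero element skew-symmetric in three variables. But alternating $f_k^+$ in any three variables gives zero: either two of them are in the tail, or~\eqref{m3} applies. The second would give a nonzero element symmetric in each of two disjoint pairs of variables. But symmetrizing $f_k^-$ in two such pairs gives zero: either one pair lies within the head or within the tail, or the linearization of~\eqref{m2} applies.

Thus all shapes of $\F$ lie in $H(1,1)$, and Lemma~\ref{crit}(a) finishes the proof.
\end{proof}

\subsection{Strict inclusions}

For $k\geqslant1$, put $h_k=(x_1x_0)R_{x_1}R_{x_2}\dots R_{x_k}$. In $\G(\A_{\rm M})$, at $x_1=1+e_1\otimes u$ and $x_i=e_i\otimes u$ for $i\ne1$, we get
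\begin{equation}\label{mval}
h_k=e_0e_1\cdots e_k\otimes\rho^{k+1}\neq0.
\end{equation}
In particular $\V_{1,0}\subset\V_{2,0}$, since $\V_{1,0}$ has zero multiplication.

\begin{lemma}\label{mstrict}
For $k\geqslant2$, we have $\V_{k,0}\subset\V_{k+1,0}$ and $\V_{0,k}\subset\V_{0,k+1}$.
\end{lemma}

\begin{proof}
Replacing a tail variable of $f_k^\pm$ by a product gives zero. Multiplying $f_k^\pm$ by a new variable gives an element of $N_{k+1}^\pm$. By~\eqref{m1}, so does replacing a head variable by a product of two variables. Thus the $\mathrm T$-ideal generated by $f_k^\pm$ has multilinear part $\sum_{l\geqslant k}N_l^\pm$. By Lemma~\ref{mshape}, its shapes have more than $k$ columns for the sign $+$, and more than $k$ rows for the sign~$-$. Lemma~\ref{crit}(a) yields $f_k^+\in I_{0,k}$ and $f_k^-\in I_{k,0}$.

In the two-dimensional Lie algebra with $ab=a$, setting all $x_i=b$ gives $f_k^+=2a$. So $N_k^+\ne0$. Its shape lies in $H(0,k+1)$, whence $f_k^+\notin I_{0,k+1}$. Setting $a=x_1$, $b=x_0$ in $f_k^-$ gives a polynomial in $k+1$ letters that takes twice the value~\eqref{mval}. Hence $f_k^-\notin I_{k+1,0}$.
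\end{proof}

\subsection{One and two odd generators}

\begin{lemma}\label{modd}
$\V_{0,1}=\V_{0,2}$.
\end{lemma}

\begin{proof}
The variety $\W=\V_{0,2}$ satisfies $f_2^+=0$, as just shown. So its monomials are skew-symmetric in the tail, and~\eqref{m2} becomes $(ab)R_aR_b=0$. Hence $h_k$ is skew-symmetric in $x_0,x_2,\dots,x_k$ in the free $\W$-algebra. A nonzero monomial of the same multidegree has one $x_1$ in the head and one in the tail, and therefore equals $\pm h_k$. Also $x_1^2=0$. Now $\A_{\rm M}$ is a $\W$-superalgebra with one odd generator, so~\eqref{mval} and Lemma~\ref{crit}(b) give $\W=\W_{0,1}\subseteq\V_{0,1}$.
\end{proof}

This completes the proof of Theorem~\ref{TM}.

\begin{remark}\label{corr}
In~\cite{KS}, the inclusions $\V_{0,n}\subset\V_{0,n+1}$ rest on Lemma~4.6 of that paper. For $n=1$ that lemma asserts that $(ab)x=0$ in $\F_{0,1}$. However, the odd generator $y$ of $\A_{\rm M}$ satisfies $y^2\cdot y=\rho\ne0$. The basic spectrum is not affected.
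\end{remark}

\section{Metabelian algebras}

We prove Theorem~\ref{TAll}. The $\mathrm T$-ideal of $\M$ is spanned by monomials, none of them left-normed. So the left-normed monomials span a regular submodule of $\Pp_n$, and every diagram is a shape of the free metabelian algebra.

If $r'>r$, take the rectangle with $r+1$ rows and $s+2$ columns. If $s'>s$, take the one with $r+2$ rows and $s+1$ columns. It lies in $H(r',s')$ and has two boxes outside $H(r,s)$. An irreducible submodule of this shape is contained in $I_{r,s}$ by Lemma~\ref{crit}(c), but not in $I_{r',s'}$ by Lemma~\ref{hook}(a). Thus $\M_{r',s'}\nsubseteq\M_{r,s}$, as required.

For Corollary~\ref{CAll}, let $\W=\M_{r,s}$. The free metabelian superalgebra $\F_{r,s}$ is a $\W$-superalgebra, so $\W_{r,s}=\W$. If $\W_{r',s'}=\W$, then $\M_{r,s}=\W_{r',s'}\subseteq\M_{r',s'}$, which forces $r\leqslant r'$ and $s\leqslant s'$.

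\section{Right alternative and right symmetric algebras}

Let $U$ be the span of a countable set of letters. Let $M$ be the span of the associative words in these letters, including the empty word, subject to one rule: interchanging the letters in places $2i-1$ and $2i$ changes the sign. Thus the words of length $2k$ span $(\Lambda^2U)^{\otimes k}$. Define a metabelian algebra $B=U\oplus M$ by $U\cdot U=M\cdot M=0$ and, for a letter $x$ and a word $w$,
\[
x\cdot w=wx,\qquad
w\cdot x=\begin{cases}\varepsilon\,wx&\text{if $w$ has odd length,}\\0&\text{if $w$ has even length.}\end{cases}
\]
It is an ungraded counterpart of the superalgebra in~\cite[\S6.1]{KS}.

\begin{lemma}
$B\in\Ve$.
\end{lemma}

\begin{proof}
For $w$ of either parity,
\[
(w,x,y)=0,\qquad (x,w,y)=-\varepsilon\,wyx,\qquad (x,y,w)=-wyx.
\]
Next, $\langle w,x\rangle=-\varepsilon\langle x,w\rangle$ is zero when $w$ has odd length, and is a multiple of a word of odd length otherwise. Both identities~\eqref{eps} follow.
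\end{proof}

The monomials $zL_{x_{\sigma(1)}}L_{y_1}\dots L_{x_{\sigma(k)}}L_{y_k}$, $\sigma\in\Sy_k$, are linearly independent in the free $\Ve$-algebra. Indeed, when $z$ is the empty word and $x_i,y_i$ are distinct letters, their values in $B$ are the independent tensors $(x_{\sigma(1)}\wedge y_1)\otimes\dots\otimes(x_{\sigma(k)}\wedge y_k)$. So the restriction of $\Pp_{2k+1}$ to $\Sy_k$ contains the regular module. By the branching rule, every diagram is contained in a shape of $\F$. In particular, for any $r,s$, some shape has at least two boxes outside $H(r,s)$. Then $I_{r,s}\neq0$ by Lemma~\ref{crit}(c), which proves Theorem~\ref{TE}.

\end{document}
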